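\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ce}{c_{\mathrm E}}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{The Optimal Moment Dependence in the Berry--Esseen Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Cheng proved the iid Berry--Esseen bound $\ce\beta/\sqrt n$, with Esseen's constant $\ce$, for $n\ge2\lceil\exp(10^{17})\rceil$. That bound is sharp at only one value of the third absolute moment $\beta$. We prove the bound $g(\beta)n^{-1/2}+\gamma(\beta)n^{-3/2}+C\beta^4n^{-2}$ for all laws and all $n$. Here $C$ is absolute, $g(\beta)\le\ce\beta$, and the explicit functions $g$ and $\gamma$ are both best possible on the whole range $\beta\ge1$. The bound $g(\beta)/\sqrt n$ alone is eventually valid below the sharp critical value $\beta=3.8087\ldots$, and $n\ge10^{62}$ suffices for $\beta\le3.8$. The two-term bound extends to summands with different distributions.
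\end{abstract}

\noindent\textbf{Keywords:} Berry--Esseen inequality; Edgeworth expansion; Lattice span; Moment inequalities; Prawitz smoothing; Two-point distributions.

\section{Introduction}\label{sec:intro}

Let $P$ be a \emph{standardized} law, that is, a law with mean zero, variance one and finite third absolute moment $\beta$. For independent $X_1,\ldots,X_n$ with law $P$, put
\[
 \Delta_n(P)=\sup_{x\in\R}\bigl|\PP\{X_1+\cdots+X_n\le x\sqrt n\}-\Phi(x)\bigr|.
\]
We write $\phi=\Phi'$ for the normal density and $\phi_0=1/\sqrt{2\pi}$. Berry~\cite{Berry} and Esseen~\cite{Esseen42} bounded $\Delta_n(P)$ by a multiple of $\beta/\sqrt n$, and Esseen~\cite{Esseen56} showed that the multiple cannot be less than $\ce=(3+\sqrt{10})\phi_0/6=0.4097\ldots$. He and Cheng~\cite{HC} recently proved that
\begin{equation}\label{eq:HC}
 \Delta_n(P)\le\ce\beta/\sqrt n\qquad\text{for all } n\ge2\lceil\exp(10^{17})\rceil .
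\end{equation}

The constant in \eqref{eq:HC} is optimal, but the dependence on $\beta$ is not. For $\beta\ge1$, define
\[
 h(\beta)=\frac{\beta+\sqrt{\beta^2+8}}2,\qquad
 \delta(\beta)=\sqrt{1-\frac4{h(\beta)^2}},\qquad
 g(\beta)=\frac{\phi_0}{6}\,h(\beta)\bigl(3+\delta(\beta)\bigr).
\]
Let $P_\beta$ be the standardized Bernoulli law with parameter $p=(1-\delta(\beta))/2$. It has span $h$, third moment $h\delta$, and third absolute moment $h-2/h=h(1+\delta^2)/2=\beta$. Esseen's limit formula~\cite{Esseen56} gives $\sqrt n\,\Delta_n(P_\beta)\to g(\beta)$. Moreover,
\begin{equation}\label{eq:gap}
 \ce\beta-g(\beta)=\tfrac12\ce h(\beta)\bigl(\delta(\beta)-(\sqrt{10}-3)\bigr)^2,
\end{equation}
which vanishes only at $\beta=1.0401\ldots$. For example, $g(2)=0.668\ldots$, while $2\ce=0.819\ldots$.

Shevtsova posed the problem of finding the optimal function
\[
 g_*(\beta)=\limsup_{n\to\infty}\ \sup\{\sqrt n\,\Delta_n(P):P\text{ standardized with third absolute moment }\beta\},
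\]
together with a remainder that is uniformly $o(L)$ as $L=\beta/\sqrt n\to0$; see \cite[Section~1.1]{MS}. After work of Prawitz~\cite{Prawitz75}, Bentkus~\cite{Bentkus} and Chistyakov~\cite{Chistyakov}, she proved that $g_*=g$ for $\beta\le1.2185\ldots$, with remainder $2L^{3/2}$. For larger $\beta$ she bounded $g_*$ by a tangent line of $g$ \cite[Theorem~4.13 and Corollary~4.17]{Sh12}. For the particular laws $P_\beta$, the bound $g(\beta)/\sqrt n$ holds for every $n$ when $\beta=1$, by Hipp and Mattner~\cite{HM}, and when $\beta\le1.1785\ldots$, by Schulz~\cite[Theorem~1]{Schulz}.

Our main result solves this problem for every $\beta$ and also identifies the next term. Put
\[
 G(\delta)=\frac{23\delta^4+8\delta^3+498\delta^2-72\delta-345}{34560(1+\delta)},
 \qquad \gamma(\beta)=\phi_0h(\beta)^3G(\delta(\beta)).
\]
The function $\gamma$ is negative below, and positive above, its only zero $\beta_{\mathrm c}=3.8087\ldots$.

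\begin{theorem}\label{thm:main}
For every standardized law $P$ and every $n\ge1$,
\begin{equation}\label{eq:main}
 \Delta_n(P)\le\frac{g(\beta)}{\sqrt n}+\frac{\gamma(\beta)}{n^{3/2}}+C\frac{\beta^4}{n^2}.
\end{equation}
One may take $C=10^{90}$, and $C=10^{15}$ if $\beta/\sqrt n\le10^{-30}$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] For every $b<\beta_{\mathrm c}$ there is an integer $N(b)$ such that
\begin{equation}\label{eq:exact}
 \Delta_n(P)\le g(\beta)/\sqrt n\qquad\text{whenever }\beta\le b\text{ and }n\ge N(b).
\end{equation}
The value $N(3.8)=10^{62}$ is admissible.
\item[\textup{(ii)}] If $\delta(\beta)$ is irrational, then
\[
 \limsup_{n\to\infty}n^{3/2}\bigl\{\Delta_n(P_\beta)-g(\beta)/\sqrt n\bigr\}=\gamma(\beta).
\]
Hence $\gamma$ is the least continuous function allowed in \eqref{eq:main}, and \textup{(i)} fails for every $b>\beta_{\mathrm c}$.
\end{enumerate}
\end{theorem}

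Thus $g_*=g$ on $[1,\infty)$. The uniform remainder has the exact order $L^3$, although only three moments are assumed.

The summands need not have the same law. Let $X_1,\ldots,X_n$ be independent and centered, with variances $\sigma_j^2>0$ that sum to one, and let $\beta_j=\EE|X_j|^3/\sigma_j^3<\infty$. Let $F$ be the distribution function of their sum, and put
\[
 \Delta=\sup_x|F(x)-\Phi(x)|,\qquad L=\sum_j\EE|X_j|^3,\qquad \kappa=\sum_j\EE X_j^3,
\]
\[
 H=\sum_j\sigma_j^3h(\beta_j),\qquad d_k=\frac1H\sum_j\sigma_j^3h(\beta_j)\delta(\beta_j)^k\quad(k=1,2,3).
\]
Define also
\begin{equation}\label{eq:Gamma}
 \Gamma(u,v,w)=\frac{(5+9v-10u^2)^2}{2304(1+u)}-\frac1{48}+\frac{3u}{160}-\frac{3w}{40}+\frac{5uv}{32}-\frac{35u^3}{432}.
\end{equation}
Then $\Gamma(\delta,\delta^2,\delta^3)=G(\delta)$, and $|\Gamma|\le1$ on $[0,1]^2\times[-1,1]$.

\begin{theorem}\label{thm:general}
With $C=10^{90}$, or with $C=10^{15}$ if $L\le10^{-30}$,
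\[
 \Delta\le\sum_j\sigma_j^3g(\beta_j)+\phi_0\Gamma(d_1,d_2,d_3)H^3+CL^4 .
\]
\end{theorem}

Here $L\le H\le2L$. The corresponding estimate in \cite{Sh12} has remainder $3L^{7/6}$.

\begin{corollary}\label{cor:free}
Suppose that $L\le10^{-30}$.
\begin{enumerate}
\item[\textup{(i)}] If $d_1\le0.7$, in particular if every $\beta_j\le2$, then $\Delta\le\sum_j\sigma_j^3g(\beta_j)$.
\item[\textup{(ii)}] One always has $\Delta\le\ce L$. If $\kappa=0$, then $\Delta\le L/\sqrt{2\pi}$.
\end{enumerate}
Furthermore, the inequality in \eqref{eq:HC} holds for every standardized law and every $n\ge10^{62}$.
\end{corollary}

The numerical constants are crude. We do not prove \eqref{eq:exact} for small $n$, and we do not decide the boundary case $\beta=\beta_{\mathrm c}$.

\section{Proof Sketch}

He and Cheng study a worst counterexample by variational methods. Our argument is a direct Fourier estimate that applies to every sum. Its main step is the choice of the frequency at which the smoothing integral is cut off.

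\subsection{Assigning a span to an arbitrary sum}

\textbf{We define an effective span $\ell\le H$. The deficit $D=H-\ell$ measures how far the summands are from having one common step size.}

The number $\ell$ is built from the differences of independent copies of the summands. Section~\ref{sec:span} shows that, up to the frequency $T=2\pi/\ell$, the characteristic function obeys essentially the bounds valid for a lattice sum of span $\ell$. It also shows that $D$ controls the part of the third moment carried by large values.

\subsection{Smoothing up to the first resonance}

\textbf{Prawitz's inequality with cutoff $T$ gives a one-sided lattice Edgeworth expansion with error of order $L^4+L^{1/3}D$.}

The smoothing kernel produces a term $-T^{-2}$ near frequency zero. The frequencies near $T$ contribute at most $T^{-2}+\ell^4$, so the two terms cancel. This is carried out in Section~\ref{sec:smoothing}.

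\subsection{Spending the deficit}

\textbf{Using $\ell$ in place of $H$ saves $\phi_0D/2$ near the center, and this pays for the large values and for all errors involving $D$.}

Large values of the summands cost at most $0.49\,\phi_0D$. The rest of the saving lets us replace the fourth and fifth cumulants by their Bernoulli values. A quadratic polynomial in the threshold remains, and its maximum is $\Gamma$. Section~\ref{sec:completion} completes this argument, and Appendix~\ref{app:threshold} determines the sign of $\Gamma$ in the cases needed.

\section{Notation and related works}

\subsection{Notation}

We work in the setting of Theorem~\ref{thm:general}. Write
\[
 h_j=\sigma_jh(\beta_j),\qquad\delta_j=\delta(\beta_j),\qquad\mu_j=\EE X_j^3 .
\]
Then
\begin{equation}\label{eq:basic}
 H=\sum_j\sigma_j^2h_j,\qquad 4\sigma_j^2=h_j^2(1-\delta_j^2),\qquad L=\tfrac12H(1+d_2),\qquad\sigma_j\le L^{1/3}.
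\end{equation}
Let $f_j$ be the characteristic function of $X_j$, let $f=\prod_jf_j$, and put $\tilde f_x(t)=e^{-itx}f(t)$. A prime on a random variable denotes an independent copy. We truncate at $\lambda=100H$ and write
\[
 \eta_j=\EE\bigl[|X_j|^3;|X_j|>\lambda\bigr],\qquad
 \eta_\pm=\sum_j\EE\bigl[|X_j|^3;\pm X_j>\lambda\bigr],\qquad\eta=\eta_++\eta_-.
\]

\subsection{Classical bounds}

We use the smoothing inequality of Prawitz~\cite{Prawitz72}. For $T>0$ and $x\in\R$,
\begin{equation}\label{eq:prawitz}
 F(x)\le\frac12-\frac1\pi\int_0^T\im\{J(t)\tilde f_x(t)\}\frac{dt}t,
 \qquad J(uT)=\pi u(1-u)(\cot\pi u-i)+u .
\end{equation}
The right side is the expectation of Beurling's majorant of a half-line indicator, which interpolates that indicator on a lattice; see Vaaler~\cite{Vaaler}. Equality therefore holds in \eqref{eq:prawitz} if the sum takes its values in $x+(2\pi/T)\mathbb Z$.

For $0\le z\le1$ and $s=z(1-z)$, Euler's product gives
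\begin{equation}\label{eq:sine}
 \sin\pi z=\pi s\prod_{k\ge1}\Bigl(1+\frac s{k(k+1)}\Bigr)\ge\pi s(1+s).
\end{equation}
In particular, $|J|\le2$.

Two estimates of Shevtsova~\cite{Sh13} serve only to dispose of large $L$ and large $\beta$:
\begin{equation}\label{eq:shevtsova}
 \Delta\le0.5583L,\qquad\Delta_n(P)\le0.3031(\beta+0.646)/\sqrt n .
\end{equation}
We also use her sharp moment inequality \cite[Theorem~6]{Sh14}. It says that a standardized variable satisfies $|\EE X^3|\le\sqrt{h(\beta)^2-4}$. In our notation,
\begin{equation}\label{eq:third}
 |\mu_j|\le\sigma_j^2h_j\delta_j .
\end{equation}

\subsection{Further background}

Bounding $|f|$ through symmetrized summands, and smoothing up to the first frequency at which $|f|$ can return to one, are ideas of Prawitz~\cite{Prawitz75} that were developed in \cite{Sh12}. There the cutoff is determined by $\beta+\EE|X|$, an upper bound for $\frac12\EE|X-X'|^3$. This quantity can exceed $h(\beta)$. The new ingredients here are the smaller span \eqref{eq:ell} and the moment inequality in Lemma~\ref{lem:span}.

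The change of behavior of binomial laws near $\beta=3.8$ was found by Schulz~\cite[p.~16]{Schulz}, as reported in \cite[Section~1.1]{MS}. It is inferred there that $g_*>g$ beyond the critical point. Theorem~\ref{thm:main} shows that the excess has order $n^{-3/2}$, so it does not affect $g_*$. In terms of $p$, our critical equation is $7-130p+165p^2-50p^3+23p^4=0$. The equation printed in \cite{MS} has the opposite signs in its last two terms and gives $\beta=3.8021\ldots$. Two checks of our coefficients appear at the end of Section~\ref{sec:completion}.

\section{The effective span}\label{sec:span}

Put $Y_j=X_j-X_j'$, and define a positive random variable $V_j$ by
\[
 \EE q(V_j)=\frac{\EE[Y_j^2q(|Y_j|)]}{2\sigma_j^2}\qquad\text{for measurable }q\ge0 .
\]
If $X_j$ takes two values, then $V_j=h_j$. Let $V$ have the mixture of these laws with weights $\sigma_j^2$. The function $\ell\mapsto\EE(21-20V/\ell)_+^2$ is continuous on $(0,\infty)$, with limits $0$ and $441$. We may therefore fix $\ell>0$ such that
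\begin{equation}\label{eq:ell}
 \EE(21-20V/\ell)_+^2=1 .
\end{equation}
We call $\ell$ the \emph{effective span}, and put $D=H-\ell$ and $T=2\pi/\ell$. Define
\[
 \omega(v)=v-\ell+\frac{\ell}{40}\bigl\{(21-20v/\ell)_+^2-1\bigr\}
 =\begin{cases}10(v-\ell)^2/\ell,&v\le21\ell/20,\\ v-41\ell/40,&v\ge21\ell/20.\end{cases}
\]
Then $\omega(v)\ge(v-41\ell/40)_+$ and $\EE\omega(V)=\EE V-\ell$.

The first lemma shows that the mean of $V_j$ can exceed $h_j$ only if $V_j$ is spread out. It is valid for any value of $\ell>0$.

\begin{lemma}[Span inequality]\label{lem:span}
For every $j$, one has $\EE V_j-h_j\le\frac12\EE\omega(V_j)$.
\end{lemma}

\begin{proof}
Rescale $X_j$ and $\ell$ so that $\sigma_j=1$, and drop the index $j$ within this proof. Put $m=\EE V$, $a=\EE|X|\le1$ and $h=h(\beta)\ge2$. Since $|Y|^3\le Y^2(|X|+|X'|)$, we have $m\le\beta+a$, that is,
\begin{equation}\label{eq:mh}
 m-h\le a-2/h .
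\end{equation}
We may assume that $m>h$, and hence $a>2/h$.

\textbf{Dispose of the case $h\ge\sqrt2\,\ell$.}
Here \eqref{eq:mh} gives $m-h\le1-2/h\le h/8$, while $\EE\omega(V)\ge m-41\ell/40>h/4$. From now on we assume $h<\sqrt2\,\ell$. Then $\ell>\sqrt2$ and $a>\sqrt2/\ell$.

\textbf{Bound the first absolute moment.}
Put $s=a/3$ and $\widehat V=\max(V,s)$. We claim that
\begin{equation}\label{eq:harmonic}
 a\le2\,\EE(1/\widehat V).
\end{equation}
Let $q(y)=y^2/\max(y,s)$ for $y>0$, so that $\EE(1/\widehat V)=\EE[q(Y);Y>0]$. We have $q(y)=y$ for $y\ge s$, and $q(y)\ge y-s/4$ for all $y>0$. Put $p_0=\PP(0\le X<s)$.

The mean of $X$ is zero, so $\EE[Y;X'<0\le X]=a/2$. On this event, $q(Y)=Y$ unless $X<s$. Thus
\[
 \EE[q(Y);X'<0\le X]\ge a/2-p_0s/4 .
\]
On the disjoint event $\{0\le X'<s\le X\}$, we have $q(Y)\ge(X-5s/4)_+$. That event contributes at least $p_0(a/2-5s/4)=p_0s/4$. Adding the two contributions proves \eqref{eq:harmonic}.

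\textbf{Compare with $\omega$.}
Convexity gives $2/h\ge2/\ell-2(h-\ell)/\ell^2$. Insert this and \eqref{eq:harmonic} into \eqref{eq:mh}, and use $m\le\EE\widehat V$. We obtain
\[
 \Bigl(1+\frac2{\ell^2}\Bigr)(m-h)\le2\,\EE\Bigl[\frac1{\widehat V}-\frac1\ell+\frac{\widehat V-\ell}{\ell^2}\Bigr],
 \qquad\text{so}\qquad
 m-h\le\EE\frac{2(\widehat V-\ell)^2}{(\ell^2+2)\widehat V}.
\]
If $V\le21\ell/20$, then $|\widehat V-\ell|\le|V-\ell|$ and $2/(\ell^2\widehat V)\le6/(a\ell^2)<5/\ell$. If $V>21\ell/20$, then $\widehat V=V$, $2/(\ell^2+2)<1/2$, and $(V-\ell)^2/V\le V-\ell-\ell/21\le\omega(V)$. In both cases the last integrand is at most $\omega(V)/2$.
\end{proof}

We next record what the deficit controls. Put
\[
 \varepsilon_j=\sigma_j^2\,\EE|V_j-H|+\sigma_j^2|h_j-H|+\eta_j .
\]

\begin{lemma}\label{lem:deficit}
One has $0\le D<H$, $\eta_\pm\le2.03D$ and $\sum_j\varepsilon_j\le25\sqrt{HD}$.
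\end{lemma}

\begin{proof}
Averaging Lemma~\ref{lem:span} gives $\EE V-H\le\frac12\EE\omega(V)$. Since $\EE\omega(V)=\EE V-H+D$, it follows that
\[
 0\le\EE\omega(V)\le2D .
\]
Let $c=41H/40$. The variable $Y_j$ is symmetric and $y\mapsto y^2(y-c)_+$ is convex. Jensen's inequality in $X_j'$ gives, for either sign,
\[
 \sigma_j^2\,\EE\omega(V_j)\ge\EE[Y_j^2(\pm Y_j-c)_+]\ge\EE[X_j^2(\pm X_j-c)_+].
\]
Summing yields $2D\ge(1-c/\lambda)\eta_\pm$, and so $\eta_\pm\le2.03D$.

Next, $|v-\ell|\le\sqrt{\ell\omega(v)/10}+2\omega(v)$. Hence $\EE|V-H|\le\sqrt{HD/5}+5D\le5.5\sqrt{HD}$. Lemma~\ref{lem:span} gives $H-h_j\le\EE|V_j-H|+\frac12\EE\omega(V_j)$, and therefore
\[
 \sum_j\sigma_j^2|h_j-H|=2\sum_j\sigma_j^2(H-h_j)_+\le13\sqrt{HD}.
\]
Together with $\eta\le4.06D$, these bounds prove the last assertion.
\end{proof}

The next lemma explains why $\ell$ can play the role of a lattice span.

\begin{lemma}\label{lem:modulus}
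For $0\le t\le24T/25$, one has $|f(t)|\le e^{-t^2/1250}$. For $0\le s\le T/25$,
\[
 |f(T-s)|\le\exp\Bigl(-\frac{s^2}2+\frac{5s^4}{2T^2}\Bigr).
\]
\end{lemma}

\begin{proof}
With $\sinc y=(\sin y)/y$, we have $|f_j(t)|^2=\EE\cos(tY_j)=1-\sigma_j^2t^2\,\EE\sinc^2(tV_j/2)$. Put $U=(1-tV/(2\pi))_+$ and $\chi(u)=u^2+2u^3-2u^4$. By \eqref{eq:sine}, $\sinc^2(tV/2)\ge\chi(U)$. Thus
\begin{equation}\label{eq:chi}
 |f(t)|\le\exp\bigl(-\tfrac12t^2\,\EE\chi(U)\bigr).
\end{equation}
Let $t=(1-u)T$ with $0\le u\le1/25$, and put
\[
 Z=\frac{U-u}{1-u}=\max\Bigl\{1-\frac V\ell,\,-\frac u{1-u}\Bigr\}.
\]
Then $1+20Z\ge(21-20V/\ell)_+$, so \eqref{eq:ell} gives $\EE Z\ge-10\,\EE Z^2$. Now use the identity
\[
 \chi(U)=\chi(u)+\chi'(u)(U-u)+\{1-6u^2+(2U+4u)(1-U)\}(U-u)^2
\]
and the bound $0\le\chi'(u)\le0.09$. They give
\[
 \EE\chi(U)-\chi(u)\ge(1-u)\{(1-6u^2)(1-u)-10\chi'(u)\}\,\EE Z^2\ge0 .
\]
Since $(1-u)^2\chi(u)\ge u^2-5u^4$, the second assertion follows from \eqref{eq:chi}. Finally, $\chi$ increases on $[0,1]$ and $U$ decreases with $t$. Hence $\EE\chi(U)\ge\chi(1/25)\ge1/625$ for $t\le24T/25$.
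\end{proof}

\section{A one-sided Edgeworth expansion}\label{sec:smoothing}

Throughout this section, assume $L\le10^{-30}$. Then $\lambda\le200L\le L^{1/3}$. Put
\[
 \bar X_j=X_j\mathbf 1_{\{|X_j|\le\lambda\}},\qquad a_{kj}=\EE\bar X_j^k,\qquad\cE=\lambda^4+L^{1/3}\eta,
\]
\[
 \kappa_4=\sum_j(a_{4j}-3a_{2j}^2),\qquad\kappa_5=\sum_j(a_{5j}-10a_{2j}a_{3j}).
\]
Since $\sum_ja_{2j}\le1$, we have $|\kappa_4|\le3\lambda^2$ and $|\kappa_5|\le11\lambda^3$. Define
\begin{align*}
 \Psi_1&=\frac\ell2\phi-\frac\kappa6\phi'',\qquad
 \Psi_2=\frac{\ell^2}{12}\phi'+\Bigl(\frac{\kappa_4}{24}-\frac{\ell\kappa}{12}\Bigr)\phi'''+\frac{\kappa^2}{72}\phi^{(5)},\\
 \Psi_3&=\Bigl(\frac{\ell\kappa_4}{48}-\frac{\kappa_5}{120}-\frac{\ell^2\kappa}{72}\Bigr)\phi^{(4)}
 +\frac{\ell\kappa^2-\kappa\kappa_4}{144}\phi^{(6)}-\frac{\kappa^3}{1296}\phi^{(8)} .
\end{align*}
The large values of the summands enter through
\[
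 R(x)=\sum_j\EE\Bigl[\Phi(x-X_j)-\sum_{k=0}^3\frac{(-X_j)^k}{k!}\Phi^{(k)}(x);\ |X_j|>\lambda\Bigr].
\]

\begin{lemma}\label{lem:edgeworth}
For every $x\in\R$,
\[
 F(x)-\Phi(x)\le(\Psi_1+\Psi_2+\Psi_3+R)(x)+10H^2\min(x^2,1)+10^5\cE .
\]
If the sum takes its values in $x+\ell\mathbb Z$, the two sides differ by $O(H^2x^2+\cE)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $t_0=L^{-1/6}$, $M=\max(1,t)$ and $\rho=\lambda tM^2$. Since $T\ge\pi/L$, we have $t_0<T/25$. Also $\rho<10^{-12}$ on $[0,t_0]$. We will use that $\int_0^\infty M^ke^{-t^2/2}dt$ is at most $9$, $49$, $133$ and $3841$ for $k=5$, $7$, $8$ and $11$, respectively.

\textbf{Step 1. Expand the logarithm on $[0,t_0]$.}
Let $v_j=\sigma_j^2-a_{2j}$. Then $v_j\le\min(\eta_j/\lambda,\eta_j^{2/3})$ and $\sigma_j^2\le\lambda^2+v_j$. Consequently,
\begin{equation}\label{eq:variances}
 \sigma_j^2v_j\le2L^{1/3}\eta_j,\qquad\lambda^2\sum_j\sigma_j^4\le\cE,\qquad\sum_j\sigma_j^6\le\cE .
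\end{equation}
Put $z_j=f_j(t)-1$ and $z_j^0=a_{2j}(it)^2/2+a_{3j}(it)^3/6$. Taylor's formula gives
\[
 |z_j|\le\tfrac12\sigma_j^2t^2<\tfrac12,\qquad|z_j^0|\le\sigma_j^2t^2,\qquad
 |z_j-z_j^0|\le\tfrac1{24}\lambda^2\sigma_j^2t^4+\tfrac12v_jt^2 .
\]
In $\sum_j\log(1+z_j)$ we make four replacements and bound their costs by \eqref{eq:variances}.
\begin{itemize}
\item Replacing $\log(1+z_j)$ by $z_j-z_j^2/2$ costs at most $\cE t^6/8$.
\item Replacing $z_j^2/2$ by $(z_j^0)^2/2$ costs at most $\cE(t^6/32+3t^4/4)$.
\item Dropping the term of degree six in $(z_j^0)^2/2$ costs at most $\lambda^4t^6/72$.
\item Expanding $e^{itX_j}$ in $z_j$ to degree five on $\{|X_j|\le\lambda\}$ costs at most $\lambda^4t^6/720$.
\end{itemize}
Hence $f(t)=e^{-t^2/2+W}$, where $W=W_1+W_2+W_3+r+W_*$ and
\[
 W_1=\frac{\kappa(it)^3}6,\qquad W_2=\frac{\kappa_4(it)^4}{24},\qquad W_3=\frac{\kappa_5(it)^5}{120},
\]
\[
 r=\sum_j\EE\Bigl[e^{itX_j}-\sum_{k=0}^3\frac{(itX_j)^k}{k!};\ |X_j|>\lambda\Bigr].
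\]
These terms satisfy $|W_k|\le\rho^k$, $|r|\le\eta t^3/3\le\rho$ and $|W_*|\le\cE(t^4+t^6)\le4L^{1/3}$.

\textbf{Step 2. Integrate the main part of the kernel.}
With $u=t/T$, put
\[
 J_0=1-\frac{i\ell t}2-\frac{\ell^2t^2}{12},\qquad J_1=i\pi u^2+\frac{\pi^2u^3}3 .
\]
The series of the cotangent gives $|J-J_0-J_1|\le(\ell t)^4\le\rho^4$ on $[0,t_0]$. Give $\ell$ and $\kappa$ weight one, $\kappa_4$ weight two and $\kappa_5$ weight three. Let $\Pi(t)$ be the sum of the terms of weight at most three in $J_0e^{W_1+W_2+W_3}$. Comparison with the series of $(1+\rho+\rho^2)e^{\rho+\rho^2+\rho^3}$ bounds the omitted terms by $6\rho^4$. Therefore
\[
 |(J-J_1)e^W-\Pi-r|\le8\rho^4+3|W_*|+5\rho|r|\le16\,\cE tM^{11}.
\]
This error contributes at most $2\cdot10^4\cE$ to \eqref{eq:prawitz}. Extending the integral of the main term from $[0,t_0]$ to $[0,\infty)$ costs less than $L^4$. Under Fourier inversion, $(it)^ke^{-t^2/2}$ corresponds to $(-1)^k\Phi^{(k)}$, so
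\[
 \frac12-\frac1\pi\int_0^\infty\im\{e^{-itx-t^2/2}(\Pi+r)\}\frac{dt}t=(\Phi+\Psi_1+\Psi_2+\Psi_3+R)(x).
\]

\textbf{Step 3. Integrate the remaining part of the kernel.}
The contribution of $J_1$ on $[0,t_0]$ is
\begin{equation}\label{eq:J1}
 -\frac1{T^2}\int_0^{t_0}t\re\tilde f_x(t)\,dt-\frac\pi{3T^3}\int_0^{t_0}t^2\im\tilde f_x(t)\,dt .
\end{equation}
Put $\xi=\min(|x|,1)$ and $\vartheta=tx+\kappa t^3/6$. Step~1 gives $|e^{t^2/2}\tilde f_x(t)-e^{-i\vartheta}|\le2(\lambda^2+\eta)M^6$. Also $1-\cos\vartheta\le2(\xi+H)^2M^6$ and $|\sin\vartheta|\le(\xi+H)M^3$. Integrating, with $T^{-1}\le H/(2\pi)$, we obtain
\begin{equation}\label{eq:peak}
 \frac1{T^2}\Bigl|\int_0^{t_0}t\re\tilde f_x\,dt-1\Bigr|+\frac2{T^3}\int_0^{t_0}t^2|\im\tilde f_x|\,dt
 \le10H^2(\xi^2+\lambda^2+\eta)\le10H^2\xi^2+\cE .
\end{equation}
Thus \eqref{eq:J1} differs from $-T^{-2}$ by at most $10H^2\xi^2+\cE$.

\textbf{Step 4. Bound the higher frequencies.}
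By Lemma~\ref{lem:modulus} and $|J|\le2$, the range $[t_0,T-t_0]$ contributes less than $L^4$ in absolute value. For $t=T-s$, with $0\le s\le t_0$ and now $u=s/T$,
\begin{equation}\label{eq:top}
 -\frac{\im\{J(t)\tilde f_x(t)\}}{\pi t}=\frac s{T^2}\re\tilde f_x(t)-\frac{1-\pi u\cot\pi u}{\pi T}\im\tilde f_x(t).
\end{equation}
The last fraction lies between $0$ and $1.1s^2/T^3$. So \eqref{eq:top} is at most $sT^{-2}(1+s^2/T^2)|f(t)|$. Lemma~\ref{lem:modulus} and the inequality $e^y\le1+ye^y$ bound its integral by
\[
 \frac1{T^2}+\frac1{T^4}\int_0^\infty\Bigl(s^3+\frac52s^5\Bigr)e^{-s^2/4}ds
 =\frac1{T^2}+\frac{168}{T^4}\le\frac1{T^2}+\ell^4 .
\]
The term $T^{-2}$ cancels the one from Step~3. This proves the inequality.

In the lattice case, \eqref{eq:prawitz} is an equality and $\tilde f_x(T-s)$ is the complex conjugate of $\tilde f_x(s)$. By \eqref{eq:peak}, the integral of \eqref{eq:top} then equals $T^{-2}+O(H^2x^2+\cE)$. All the other estimates above are two-sided.
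\end{proof}

We next show that $\kappa_4$ and $\kappa_5$ are close to the cumulants of a Bernoulli sum of span $H$.

\begin{lemma}\label{lem:cumulants}
One has
\[
 \Bigl|\kappa_4-\frac{H^2}2(3d_2-1)\Bigr|\le400\lambda\sqrt{HD},\qquad
 \Bigl|\kappa_5-H^2\sum_j(3\delta_j^2-2)\mu_j\Bigr|\le600\lambda^2\sqrt{HD}.
\]
\end{lemma}

\begin{proof}
Fix $j$, and write $a_k=a_{kj}$. Then $|a_k|\le\lambda^k$ and $|a_1|\le\eta_j/\lambda^2$.

\textbf{Use the concentration of the differences.}
Put $\bar Y=\bar X_j-\bar X_j'$ and $q=\frac12\bar Y^2(\bar Y^2-H^2)$. If neither copy is truncated, then $|q|\le\frac32\lambda Y_j^2\bigl||Y_j|-H\bigr|$. Otherwise $|q|\le\lambda^4/2$, and this case has probability at most $2\eta_j/\lambda^3$. Hence $\EE|q|\le3\lambda\varepsilon_j$. Expansion gives
\begin{align*}
 \EE q&=a_4-4a_1a_3+3a_2^2-H^2(a_2-a_1^2),\\
 \EE[q(\bar X_j+\bar X_j')]&=a_5-3a_1a_4+2a_2a_3-H^2(a_3-a_1a_2).
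\end{align*}
It follows that
\begin{equation}\label{eq:a45}
 \begin{aligned}
 |a_4-3a_2^2-a_2(H^2-6a_2)|&\le8\lambda\varepsilon_j,\\
 |a_5-10a_2a_3-a_3(H^2-12a_2)|&\le10\lambda^2\varepsilon_j .
 \end{aligned}
\end{equation}

\textbf{Identify the variance.}
Put $b=H^2(1-\delta_j^2)/4$ and $\bar\sigma=\min(\sigma_j,\lambda)$. By \eqref{eq:basic}, $|\bar\sigma-\sqrt b|\le|h_j-H|/2$. Also $0\le\bar\sigma^2-a_2\le\eta_j/\lambda$. Hence $|a_2-b|\le\lambda|h_j-H|+\eta_j/\lambda$, which gives
\[
 a_2|a_2-b|\le\lambda\varepsilon_j,\qquad|a_3|\,|a_2-b|\le\lambda^2\varepsilon_j .
\]
Moreover, $|Ha_2-\sigma_j^2h_j|\le\varepsilon_j$ and $|a_3-\mu_j|\le\varepsilon_j$. Substituting these bounds in \eqref{eq:a45} yields
\begin{align*}
 \bigl|a_4-3a_2^2-\tfrac12H\sigma_j^2h_j(3\delta_j^2-1)\bigr|&\le15\lambda\varepsilon_j,\\
 \bigl|a_5-10a_2a_3-H^2(3\delta_j^2-2)\mu_j\bigr|&\le23\lambda^2\varepsilon_j .
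\end{align*}
Sum over $j$ and apply Lemma~\ref{lem:deficit}.
\end{proof}

\section{Localization of the threshold and proof of the main theorems}\label{sec:completion}

We now maximize the bound of Lemma~\ref{lem:edgeworth} over $x$. The parameter $K$ below lets us use either the actual third moment or its upper bound \eqref{eq:third}.

\begin{proposition}\label{prop:key}
Suppose that $L\le10^{-30}$. Let $K$ and $w$ satisfy $|\kappa|\le K\le H$, $|w|\le1$ and $|Hw-\sum_j\delta_j^2\mu_j|\le K-\kappa$. Then, for every $x\in\R$,
\[
 F(x)-\Phi(x)\le\phi_0\Bigl\{\frac H2+\frac K6+H^3\,\Gamma\Bigl(\frac KH,d_2,w\Bigr)\Bigr\}+10^{15}L^4 .
\]
\end{proposition}

\begin{proof}
Write $\Lambda=H/2+K/6$, $\varphi=e^{-x^2/2}$ and $\psi(x)=(1-x^2)e^{-x^2/2}$. Lemma~\ref{lem:deficit} gives
\begin{equation}\label{eq:E}
 10^5\cE\le10^{13}H^4+10^{-4}D .
\end{equation}
We have $|\phi^{(k)}|\le\pi^{-1}\int_0^\infty t^ke^{-t^2/2}dt$. This is less than $6$ for $k\le6$ and less than $400$ for $k\le10$. Hence
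\begin{equation}\label{eq:Psi}
 |\Psi_2|,\ |\Psi_2'''|\le\lambda^2,\qquad|\Psi_3|,\ |\Psi_3''|\le\lambda^3 .
\end{equation}

\textbf{Bound the effect of large values.}
By Taylor's theorem, the integrand defining $R(x)$ equals $\phi_0X_j^3\{\psi(\zeta)-\psi(x)\}/6$ for some $\zeta$. The function $\psi$ takes values in $[-2e^{-3/2},1]$. Therefore
\begin{equation}\label{eq:R}
 \begin{aligned}
 \frac{R(x)}{\phi_0}&\le\frac{(1-\psi(x))\eta_++(\psi(x)+2e^{-3/2})\eta_-}6\\
 &\le0.2411\max(\eta_+,\eta_-)\le\min\{0.49D,\,H/4\}.
 \end{aligned}
\end{equation}
The last step uses $\eta_\pm\le2.03D$ and $\eta_\pm\le L\le H$.

\textbf{Exclude thresholds away from zero.}
The minimum in \eqref{eq:R} is at most $0.49D\varphi+H(1-\varphi)/4$. Since $\Psi_1/\phi_0=(H-D)\varphi/2+\kappa\psi/6$ and $D\le H$, we get
\[
 (\Psi_1+R)(x)/\phi_0\le\Lambda-0.24H(1-\varphi)-0.01D .
\]
Lemma~\ref{lem:edgeworth}, with \eqref{eq:E} and \eqref{eq:Psi}, now gives
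\[
 F(x)-\Phi(x)\le\phi_0\Lambda-0.09H(1-\varphi)+2\cdot10^4H^2 .
\]
If $x^2>10^6H$, then $1-\varphi\ge4\cdot10^5H$ and the right side is below $\phi_0\Lambda-H^2$. This suffices because $|\Gamma|\le1$. Assume from now on that $x^2\le10^6H$.

\textbf{Expand near zero.}
Use the bound $0.49D$ in \eqref{eq:R}. Taylor's formula for $\varphi$ and $\psi$ gives
\begin{equation}\label{eq:first}
 \begin{aligned}
 \frac{(\Psi_1+R)(x)}{\phi_0}&\le\frac H2\varphi+\frac K6\psi-\Bigl(\frac\varphi2-0.49\Bigr)D-\frac\psi6(K-\kappa)\\
 &\le\Lambda-\frac{H+K}4x^2+Hx^4-0.009D-\frac{K-\kappa}7 .
 \end{aligned}
\end{equation}
The function $\Psi_2$ is odd and $\Psi_3$ is even. By \eqref{eq:Psi}, $(\Psi_2+\Psi_3)(x)/\phi_0$ differs from $A_1x+A_0$ by at most $H^2x^2$, where
\begin{align*}
 A_1&=\frac{\Psi_2'(0)}{\phi_0}=-\frac{\ell^2}{12}-\frac{\ell\kappa}4-\frac{5\kappa^2}{24}+\frac{\kappa_4}8,\\
 A_0&=\frac{\Psi_3(0)}{\phi_0}=\frac{\ell\kappa_4}{16}-\frac{\kappa_5}{40}-\frac{\ell^2\kappa}{24}
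 -\frac{5\ell\kappa^2}{48}+\frac{5\kappa\kappa_4}{48}-\frac{35\kappa^3}{432}.
\end{align*}

\textbf{Replace the coefficients by their Bernoulli values.}
Let $A_1^*$ and $A_0^*$ result from replacing $(\ell,\kappa,\kappa_4,\kappa_5)$ by
\[
 \bigl(H,\ K,\ \tfrac12H^2(3d_2-1),\ H^2(3Hw-2K)\bigr).
\]
By the hypothesis on $w$, the last entry differs from $H^2\sum_j(3\delta_j^2-2)\mu_j$ by at most $5H^2(K-\kappa)$. Replace $\kappa_4$ and $\kappa_5$ first, using Lemma~\ref{lem:cumulants}, and then $\ell$ and $\kappa$. This gives
\begin{align*}
 |A_1-A_1^*|&\le50\lambda\sqrt{HD}+H(D+K-\kappa),\\
 |A_0-A_0^*|&\le16\lambda^2\sqrt{HD}+H^2(D+K-\kappa).
\end{align*}
The arithmetic--geometric mean inequality gives
\[
 50\lambda(|x|+\lambda)\sqrt{HD}\le0.001D+10^{10}H^3(|x|+\lambda)^2 .
\]
The replacement therefore changes $A_1x+A_0$ by at most $0.002D+(K-\kappa)/7+H^2x^2+H^4$. The last two terms of \eqref{eq:first} absorb the terms in $D$ and $K-\kappa$, both here and in \eqref{eq:E}. Since $Hx^4\le10^6H^2x^2$, Lemma~\ref{lem:edgeworth} yields
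\begin{equation}\label{eq:quadratic}
 \frac{F(x)-\Phi(x)}{\phi_0}\le\Lambda-\frac{H+K}4x^2+A_1^*x+A_0^*+2\cdot10^6H^2x^2+3\cdot10^{13}H^4 .
\end{equation}

\textbf{Maximize the quadratic polynomial.}
Put $u=K/H$, $v=d_2$ and $y=x/H+1/2$. Then $-\frac14(H+K)x^2+A_1^*x+A_0^*=H^3Q(y)$, where
\begin{equation}\label{eq:Q}
 Q(y)=-\frac{1+u}4y^2+\frac{5+9v-10u^2}{48}y-\frac1{48}+\frac{3u}{160}-\frac{3w}{40}+\frac{5uv}{32}-\frac{35u^3}{432}.
\end{equation}
The maximum of $Q$ is $\Gamma(u,v,w)$. Since $|A_1^*|\le H^2$, the term $2\cdot10^6H^2x^2$ raises the maximum over $x$ in \eqref{eq:quadratic} by
\[
 \frac{(A_1^*)^2}{H+K-8\cdot10^6H^2}-\frac{(A_1^*)^2}{H+K}\le10^7H^4 .
\]
The proposition follows because $H\le2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $L\le10^{-30}$, and take $K=Hd_1$ and $w=d_3$. By \eqref{eq:third}, $|\kappa|\le K\le H$ and
\[
 0\le Hw-\sum_j\delta_j^2\mu_j=\sum_j\delta_j^2(\sigma_j^2h_j\delta_j-\mu_j)\le K-\kappa .
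\]
Also $\phi_0(H/2+K/6)=\sum_j\sigma_j^3g(\beta_j)$. Proposition~\ref{prop:key} gives the required bound for $F-\Phi$. Applied to the variables $-X_j$, it gives the same bound for $\Phi-F$.

If $L>10^{-30}$, then $0.5583L+\phi_0H^3\le10^{90}L^4$, and the assertion follows from \eqref{eq:shevtsova}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem~\ref{thm:main}\textup{(ii)}]
For iid summands divided by $\sqrt n$, we have $L=\beta/\sqrt n$, $H=h(\beta)/\sqrt n$ and $d_k=\delta^k$, where $\delta=\delta(\beta)$. So \eqref{eq:main} is a case of Theorem~\ref{thm:general}.

Now let $P=P_\beta$, and let $n$ be large. Then $V=H$ almost surely, so $\ell=H$ and $D=\eta=0$. Take $K=\kappa=H\delta$ and $w=\delta^3$. Lemma~\ref{lem:cumulants} gives $A_1=A_1^*$ and $A_0=A_0^*$. The sum takes its values at the points $x=H(m-np)$ with $m\in\mathbb Z$. For such a point with $|x|\le H$, the lattice case of Lemma~\ref{lem:edgeworth} gives
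\begin{equation}\label{eq:binomial}
 F(x)-\Phi(x)=\frac{g(\beta)}{\sqrt n}+\phi_0H^3Q\bigl(m-np+\tfrac12\bigr)+O(H^4).
\end{equation}
Here $Q$ is \eqref{eq:Q} with $(u,v,w)=(\delta,\delta^2,\delta^3)$. It attains its maximum $G(\delta)$ at a point $y_*\in[0,1/2]$. If $\delta$ is irrational, so is $p$. We can then choose $n\to\infty$ and $m=m(n)$ so that $m-np+1/2\to y_*$. The upper limit in (ii) is therefore at least $\gamma(\beta)$, and \eqref{eq:main} gives the opposite inequality.

The last sentence of (ii) follows because the values of $\beta$ with irrational $\delta(\beta)$ are dense.
\end{proof}

The coefficients in \eqref{eq:binomial} can be compared with known formulas when $np$ is an integer. First, $Q(1/2)=(2-p)(p^2+23p-23)/540$, in agreement with Janson's expansion of the probability that a binomial variable is at most its mean~\cite{Janson}. Second, \eqref{eq:binomial} gives $\phi_0\{H-(3+\delta^2)H^3/48\}+O(H^4)$ for the mass at the mean, as does Stirling's formula.

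\appendix
\section{Explicit thresholds}\label{app:threshold}

It remains to find when the cubic term is negative. For $L\le10^{-30}$, the remainder $10^{15}L^4$ is at most $10^{-15}H^3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The numerator of $G$ is convex on $[0,1]$, with values $-345$ and $112$ at the endpoints. It therefore has exactly one zero there. This zero is approximately $0.8839$ and corresponds to $\beta_{\mathrm c}$. For $b<\beta_{\mathrm c}$, there is thus a number $c_b>0$ with $G\le-c_b$ on $[0,\delta(b)]$. Since $h(\beta)\ge\beta$, inequality \eqref{eq:main} implies \eqref{eq:exact} as soon as
\[
 b/\sqrt n\le\min\{10^{-30},\,10^{-15}\phi_0c_b\}.
\]
We have $\delta(3.8)<0.8835$, and the numerator of $G$ at $0.8835$ is less than $-0.35$. By convexity we may take $c_{3.8}=5\cdot10^{-6}$. Hence $n\ge10^{62}$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
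\textbf{Treat the case $d_1\le0.7$.}
This case includes $\max_j\beta_j\le2$, because $\delta(2)<0.69$. The numbers $d_k$ are the moments of a law on $[0,1]$. With $u=d_1$, the Cauchy--Schwarz inequality gives $d_2=u(u+s)$ and $d_3\ge u(u+s)^2$ for some $s\ge0$. Substitution in \eqref{eq:Gamma} yields
\[
 \Gamma(d_1,d_2,d_3)\le G(u)+u\Bigl\{\frac{25+4u-u^2}{640(1+u)}\,s-\Bigl(\frac3{40}-\frac{9u}{256(1+u)}\Bigr)s^2\Bigr\}.
\]
The expression multiplying $-s^2$ exceeds $0.057$. Maximizing over $s$, we bound the last term by
\[
 \frac u{(1+u)^2}\cdot\frac{(28/640)^2}{4(0.057)}<0.0021 .
\]
On $[0,0.7]$, the numerator of $G$ is less than $-143$ by convexity, so $G(u)<-0.0024$. Thus $\Gamma<-0.0003$, and Theorem~\ref{thm:general} proves (i).

\textbf{Deduce the linear bounds.}
If $d_1\le0.7$, then (i) and \eqref{eq:gap} give $\Delta\le\ce L$. If $d_1>0.7$, then \eqref{eq:gap} and Jensen's inequality give
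\[
 \ce L-\sum_j\sigma_j^3g(\beta_j)\ge\tfrac12\ce H\bigl(d_1-(\sqrt{10}-3)\bigr)^2\ge0.05H .
\]
This exceeds the last two terms in Theorem~\ref{thm:general}, so again $\Delta\le\ce L$.

If $\kappa=0$, apply Proposition~\ref{prop:key} to $(X_j)$ and to $(-X_j)$, in each case with $K=0$ and $w=H^{-1}\sum_j\delta_j^2\mu_j$. By \eqref{eq:third}, $|w|\le d_2$, and so $\Gamma(0,d_2,w)\le-23/2304+d_2$. Since $H/2=L-Hd_2/2$, we obtain $\Delta\le\phi_0L$.

Finally, let $n\ge10^{62}$ in the iid case. For $\beta\le3.8$, the inequality in \eqref{eq:HC} follows from \eqref{eq:exact} and \eqref{eq:gap}. For $\beta>3.8$, it follows from the second estimate in \eqref{eq:shevtsova}, which is used in the same way in \cite{HC}.
\end{proof}

\end{document}
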